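\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
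\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Affine processes are regular at positive times]
{Affine processes on $\ell^1_+\times H$ are regular at positive times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller-Ressel, Schachermayer and Teichmann proved that stochastic continuity
implies regularity for affine processes on $\RR^m_{\ge0}\times\RR^n$. We treat
the case where both $m$ and $n$ may be infinite. Every conservative,
stochastically continuous affine process on $\ell^1_+\times H$, with $H$ a
separable Banach space, is regular at positive times. No moments, path
properties or infinite divisibility are assumed. If $\ell^1$ is replaced by any
space with an unconditional basis, which covers the canonical state space of a
Hilbert space, the exponents are still locally absolutely continuous in time.
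The result contains both the conservative finite-dimensional theorem and
Ornstein's theorem on countable Markov chains. Examples show that regularity can
fail at time zero, and at positive times on $\ell^p_+$ for $1<p<\infty$.
\end{abstract}

\keywords{affine processes, regularity, semi-flow, instantaneous states,
generalized Mehler semigroups. MSC 2020: 60J25, 60J35, 60J80}

\maketitle

\section{Introduction}

Let $E$ be a Banach space of sequences indexed by a countable set $I$, such as
$\ell^1(I)$ or $\ell^2(I)$, let $E_+$ be its positive cone, and let $H$ be a
separable Banach space. A Markov process $X$ on $D=E_+\times H$ is
\emph{affine} when
\begin{equation}\label{Eq:affine}
\EE^x\big[e^{\scal{u}{X_t}}\big]=\Phi(t,u)\,e^{\scal{\psi(t,u)}{x}},
\qquad x\in D,\ t\ge0,
\end{equation}
for all complex linear functionals $u=(u_I,u_J)$ whose exponential is bounded on
$D$. We always require stochastic continuity. For $E=\RR^m$ and $H=\RR^n$ this
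is the class of \citet{DFS}, which goes back to the branching processes with
immigration of \citet{KW}. In infinite dimension it contains such processes with
countably many types, Ornstein--Uhlenbeck processes with generalized Mehler
semigroups, and the Cox--Ingersoll--Ross and Heston type models of \citet{STY}.

\emph{Regularity} means that $\Phi$ and $\psi$ have continuous time derivatives.
It is what turns \eqref{Eq:affine} into a system of Riccati equations. In finite
dimension it is automatic. This was proved for $\RR_{\ge0}$ by \citet{KW}, under
moment conditions by \citet{DL06}, for $\RR^m_{\ge0}\times\RR^n$ by
\citet{KST11}, and for arbitrary state spaces in $\RR^d$ by \citet{KST13} and
\citet{CT}. Much less is known in infinite dimension. \citet{STY} make
differentiability part of the definition. \citet{Li} shows that $\log\Phi$ is
absolutely continuous when $X$ is given as a measure-valued branching process
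with immigration. For Mehler semigroups on a Hilbert space, \citet{DLSS} prove
absolute continuity of the Gaussian and jump parts, and they show that the
remaining part can be nowhere differentiable; see also \citet{DL04}.

Behind the problem are the functional equations
\begin{equation}\label{Eq:flow}
\Phi(t+s,u)=\Phi(t,u)\,\Phi(s,\psi(t,u)),\qquad \psi(t+s,u)=\psi(s,\psi(t,u)).
\end{equation}
\citet{KST11} relate them to Hilbert's fifth problem and, following \citet{MZ},
invert an averaged Jacobian which is close to the identity. In infinite
dimension that Jacobian need not be invertible, and a second classical problem
appears. If $P(t)$ is the transition matrix of a countable Markov chain,
continuous at $t=0$, then $X_t=xP(t)$ is a deterministic affine process on
$\ell^1_+$ with $\psi(t,u)=P(t)u$. \citet{Kol} found chains with instantaneous
states, where $P_{jj}'(0)=-\infty$. So the finite-dimensional theorem is false
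as it stands. Kolmogorov conjectured, however, that all $P_{jk}$ are
differentiable for $t>0$. After the work of \citet{Aus} on stable states,
\citet{Orn} proved this, with continuous derivatives.

We prove a common extension of the theorems of \citet{KST11} and \citet{Orn}.
The component $\psi_J$ turns out to be a linear semigroup, with a generator $B$.
Let $u_J$ lie in the domain of $B$. Theorem~\ref{Thm:main} and
Corollary~\ref{Cor:zero} then say the following.
\begin{itemize}
\item If $E=\ell^1(I)$, then $\Phi$ and all coordinates $\psi_j$ are
differentiable for $t>0$, and the derivatives are jointly continuous in $(t,u)$.
\item For every $E$ with an unconditional basis, these functions are locally
absolutely continuous for $t>0$. They are continuously differentiable wherever
$\psi_I(\cdot,u)$ is locally order bounded.
\item If $I$ is finite and $\psi_J$ is a group, regularity also holds at $t=0$.
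\end{itemize}
Remarks~\ref{Rem:time} and~\ref{Rem:cone} show that the restrictions on $t$, on
$u_J$ and on $E$ cannot be dropped. Two limitations remain. We treat only
conservative processes, whereas the finite-dimensional results allow killing.
And, as in \citet{KST13}, the statements hold up to the first zero of
$\Phi(\cdot,u)$, after which the transform vanishes identically. We do not
decide whether such a zero can occur; for real $u$ it cannot.

Section~\ref{Sec:def} contains the definitions and the linearity of $\psi_J$. In
Section~\ref{Sec:taboo} we isolate one coordinate by a nonlinear version of the
taboo decomposition of Markov chains (see \citealp{Chu}).
Section~\ref{Sec:linear} handles the component in $H$. In
Section~\ref{Sec:main} these estimates combine to a renewal inequality for the
time increments of $\Phi$ and $\psi_j$, and the theorem follows.

\section{Affine processes in infinite dimension}\label{Sec:def}

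Throughout, $I$ is finite or countable, $E$ is a real Banach space with a
normalized $1$-unconditional basis $(e_j)_{j\in I}$ and coordinate functionals
$e_j^*$, and $H$ is a real separable Banach space. (Any unconditional basis has
this form after renorming.) We identify $E$ and $E^*$ with Banach lattices of
sequences. A non-negative sequence $f$ lies in $E^*$ as soon as
$\sum_jf_jx_j<\infty$ for all $x\in E_+$. A sequence in $E^*$ converges
weak$^*$ if and only if it is bounded and converges coordinatewise.

The letters $I$ and $J$ mark the components belonging to $E$ and $H$. Components
and coordinates are written as superscripts when the subscript is taken. Put
$D=E_+\times H$ and
\[
\cU=\{u\in(E\times H)^*\otimes\CC:\ \Re u_I\le0,\ \Re u_J=0\}.
\]
Convergence in $\cU$ means weak$^*$ convergence of sequences, and ``open'' and
``continuous'' are meant sequentially. Bounded sequences have convergent
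subsequences. Convergent sequences are bounded and converge uniformly on compact
subsets of $D$.

\begin{defn}
A time-homogeneous Markov process $(X_t,\PP^x)$, whose transition kernels
$p_t(x,\cdot)$ are probability measures on $D$ with $p_0(x,\cdot)=\delta_x$, is
\emph{affine} if for all $t\ge0$ and $u\in\cU$ there are $\Phi(t,u)\in\CC$ and
$\psi(t,u)\in(E\times H)^*\otimes\CC$ satisfying \eqref{Eq:affine}.
\end{defn}

\begin{ass}
From now on $X$ is affine and stochastically continuous, that is,
$t\mapsto p_t(x,\cdot)$ is weakly continuous for each $x$. Here $D$ carries the
norm topology.
\end{ass}

\begin{prop}\label{Prop:basic}
Let $\cQ=\{(t,u):\Phi(t,u)\neq0\}$.
\begin{enumerate}[(i)]
\item $\cQ$ is open. On $\cQ$ the function $\psi$ is unique and $\cU$-valued,
and $\Phi$ and $\psi$ are continuous.
\item $(t+s,u)\in\cQ$ if and only if $(t,u)\in\cQ$ and $(s,\psi(t,u))\in\cQ$. In
that case \eqref{Eq:flow} holds.
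\item For real $u$ we have $\Phi(t,u)>0$, and $\psi(t,u)$ is real. On real
arguments $\Phi(t,\cdot)$ and $\psi_j(t,\cdot)$ are increasing, and
$\psi_j(t,\cdot)$ is convex with $\psi_j(t,0)=0$. Moreover
$\Re\psi_j(t,u)\le\psi_j(t,\Re u)$ on $\cQ$.
\end{enumerate}
\end{prop}

\begin{proof}
By tightness, the left side of \eqref{Eq:affine} is continuous in $(t,u)$. It is
bounded by one, and $D$ is a cone spanning $E\times H$. This gives all of (i)
except the continuity of $\psi$. For that, suppose $\Re z_k\le0$ and
$e^{cz_k}\to e^{cz}$ for all $c\ge0$. Integration against $e^{-c}dc$ gives
$z_k\to z$. Part (ii) is the Chapman--Kolmogorov equation. Part (iii) follows
from H\"older's inequality and the formula
$\Re\psi_j(t,u)=\lim_{c\to\infty}c^{-1}\log|\EE^{ce_j}e^{\scal{u}{X_t}}|$.
\end{proof}

Hence $\cQ=\{t<\sigma(u)\}$ for some $\sigma(u)\in(0,\infty]$. On $\cQ$ we write
$\phi$ for the continuous logarithm of $\Phi$ with $\phi(0,u)=0$. The next proof
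adapts that of \citet[Lemma~3.1 and Proposition~3.3]{KST11}.

\begin{prop}\label{Prop:linear}
There is a strongly continuous semigroup $(T_t)$ on $H$ such that
$\psi_J(t,u)=T_t^*u_J$ on $\cQ$.
\end{prop}

\begin{proof}
For $r\ge1$ choose $t_r>0$, decreasing in $r$, such that $|\Phi(t,u)|\ge0.9$ for
$t\le t_r$ and $\norm u\le r$. Let $t\le t_r$, let $u,u',u+u'$ lie in this ball,
and let $z\in H$. Put
$\theta=\scal{\psi_J(t,u+u')-\psi_J(t,u)-\psi_J(t,u')}{z}\in i\RR$. Under
$\PP^{(0,cz)}$ the variables $e^{\scal{u}{X_t}}$ and $e^{\scal{u'}{X_t}}$ have
variance at most $0.19$. By the Cauchy--Schwarz inequality,
\[
|\Phi(t,u+u')e^{c\theta}-\Phi(t,u)\Phi(t,u')|\le0.19\qquad\text{for all }c\in\RR.
\]
Thus $\theta=0$. So on the ball $\psi_J(t,\cdot)$ agrees with a continuous,
additive, positively homogeneous map $L_t$ on $\cU$.

Let $f\in E^*_+$. For small $\zeta$ with $\Re\zeta>0$, the function
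$\zeta\mapsto\exp\scal{L_t(-\zeta f)}{z}$ is a quotient of Laplace transforms.
It is holomorphic and of modulus one, hence constant. By continuity
$L_t(-\zeta f)=0$ for $\Re\zeta\ge0$. Therefore $L_tu=A_tu_J$, where $A_t$ is
linear and sequentially weak$^*$ continuous on $H^*$.

For any $(t,u)\in\cQ$, \eqref{Eq:flow} now gives $\psi_J(t,u)=A_{t/k}^ku_J$,
provided that $t/k\le t_r$ and $r$ bounds the orbit of $u$ on $[0,t]$. One $r$
serves for all $u$ of small norm. Hence $A_{t/k}^k$ does not depend on $k$ for
large $k$. These operators form a semigroup which is weak$^*$ continuous in $t$.
Since $H$ is separable, they are adjoints of operators $T_t$. Finally, a weakly
continuous semigroup is strongly continuous.
\end{proof}

Let $By=\lim_{t\downarrow0}(T_t^*y-y)/t$ on the set $\dom B$ where the limit
exists in norm, and put $\norm y_B=\norm y+\norm{By}$. The space $\dom B$ is
weak$^*$ dense in $H^*$, and norm dense if $H$ is reflexive. The semigroup
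$(T_t^*)$ is strongly continuous on $(\dom B,\norm\cdot_B)$. Define
\[
\cU_B=\{u\in\cU:\ \Im u_J\in\dom B\}.
\]
Convergence in $\cU_B$ means weak$^*$ convergence of $u_I$ together with
$\norm\cdot_B$-convergence of $\Im u_J$. The semi-flow leaves $\cU_B$ invariant
and is continuous on it.

\begin{defn}
$X$ is \emph{regular at positive times} if $\partial_t\phi(t,u)$ and
$\partial_t\psi_j(t,u)$, $j\in I$, exist and are jointly continuous for
$u\in\cU_B$ and $0<t<\sigma(u)$. It is \emph{regular} if the same holds for
$0\le t<\sigma(u)$.
\end{defn}

In finite dimension $\cU_B=\cU$, and this is the usual notion of regularity.

\section{A taboo chain controls the non-negative components}\label{Sec:taboo}

Fix a type $o\in I$. If $I$ is empty, first adjoin a coordinate that stays
constant. Write $\PP=\PP^{e_o}$. Choose $\tau_0>0$ such that
$\PP(X_t^o<\frac12)\le\frac14$ and $\psi_o(t,-e_o^*)\le-\frac12$ for
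$t\le\tau_0$. By convexity,
\begin{equation}\label{Eq:half}
\psi_o(t,-\lambda e_o^*)\le-\lambda/2\qquad(t\le\tau_0,\ 0\le\lambda\le1).
\end{equation}
For $0<\tau\le\tau_0$ and $N\in\NN$ put $h=\tau/N$ and $\hX_l=X_{lh}$. For any
numbers $c_l\ge0$, Markov's inequality gives
\begin{equation}\label{Eq:occupation}
\PP\Big(\sum_{l\le N}c_l\hX_l^o\ge\frac14\sum_{l\le N}c_l\Big)\ge\frac12.
\end{equation}

\emph{Limits in this section and the next are taken along an arbitrary sequence
of parameters with $\tau\le\tau_0$ and $N\to\infty$.} The process is fixed, but
$\tau$ and all other data may vary along the sequence. The letters $c,C$ denote
positive absolute constants.

Let $\mu=(\mu_0,\mu_1)\in\RR^2_{\ge0}$. We define a Markov chain $(\xi_l)$ on
$D$, and write $\QQ^\mu$ both for its law and for expectations. The variable
$\xi_0$ is a sum of independent terms: one has law $p_h(\mu_1e_o,\cdot)$, and a
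Poisson$(\mu_0)$ number of further terms have law $p_h(0,\cdot)$. Given $\xi_l$,
put $Z_l=\xi_l-\xi_l^oe_o$ and let $\xi_{l+1}$ have law $p_h(Z_l,\cdot)$. So the
mass of type $o$ is removed after each step. We record it as
\[
Y_0=\xi_0^o-\mu_1,\qquad Y_l=\xi_l^o\ge0\quad(l\ge1),\qquad S_n=Y_0+\dots+Y_n.
\]
The quantity that we want to estimate is the one-step increment
\[
\Gamma(g)=(\Gamma_0(g),\Gamma_1(g))=\big(\Phi(h,g)-1,\ \psi_o(h,g)-g_o\big).
\]
The role of $\mu$ is to magnify it to order one. We use the $\ell^1$-norm for
$|\mu|$ and $|\Gamma|$.

\begin{lem}\label{Lem:identities}
Let $g_0,\dots,g_n\in\cU$ with $(h,g_k)\in\cQ$. Put $\gamma_0=g_0$ and
$\gamma_k=g_k-\psi(h,g_{k-1})$. Suppose that all $g_k$ are real, or that
$\gamma_k=0$ for all $k\ge1$. Then
\begin{align}
\QQ^\mu\exp\sum_{l=0}^n\big(g_{n-l}^oY_l+\scal{\gamma_{n-l}}{Z_l}\big)
&=e^{\mu\cdot\Gamma(g_n)}\prod_{k=0}^n\Phi(h,g_k),\label{Eq:Q}\\
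\EE\exp\sum_{l=0}^n\scal{\gamma_{n-l}}{\hX_l}
&=e^{g_n^o}\prod_{k=0}^{n-1}\Phi(h,g_k).\label{Eq:P}
\end{align}
\end{lem}

\begin{proof}
The integrands are positive or bounded, so we may condition backwards in $l$ and
use \eqref{Eq:affine} at each step. For \eqref{Eq:Q} note that
$g^oY_l+\scal{g}{Z_l}=\scal{g}{\xi_l}$ for $l\ge1$, and that
$\QQ^\mu e^{\scal{g}{\xi_0-\mu_1e_o}}=\Phi(h,g)e^{\mu\cdot\Gamma(g)}$.
\end{proof}

For constant $g_k$, \eqref{Eq:P} is the martingale identity of \citet{KST13}.

\begin{defn}\label{Def:negligible}
Let $\Theta_{n,r}$ be complex functionals of the chain, where $0\le n<N$ and $r$
runs through some index set. They are \emph{negligible} if for every $\eps>0$
there are eventually numbers $\delta_n\ge0$ with $\sum_{n<N}\delta_n\le\eps$ and
\[
\QQ^\mu(|\Theta_{n,r}|>\eps)\le\eps
\qquad\text{for all $n,r,\mu$ with }|\mu|\delta_n\le1.
\]
\end{defn}

Note that $\delta_n$ does not depend on $r$. Sums and bounded multiples of
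negligible functionals are negligible, and so is anything dominated by a
negligible functional. The next lemma transfers smallness from $X$ to the chain.

\begin{lem}\label{Lem:transfer}
Let $f_0,\dots,f_{N-1}\in E^*_+$, and suppose that
$G=\sum_{l=1}^N\scal{f_{N-l}}{\hX_l-\hX_l^oe_o}\to0$ in $\PP$-probability. Then
$\Theta_n=\sum_{l=0}^n\scal{f_{n-l}}{Z_l}$ is negligible.

In particular, for $f\in E^*_+$ the functionals $\scal{f}{Z_n}$ are negligible
if $f$ stays bounded and $\tau\to0$, or if $f\to0$ weak$^*$.
\end{lem}

\begin{proof}
We may assume $f_k^o=0$, and we put $f_N=0$. Define $g_0=-f_0$ and
\[
g_{k+1}=\psi(h,g_k)-f_{k+1}+d_ke_o^*,\qquad d_k=-\psi_o(h,g_k)\ge0.
\]
Then $g_k\in\cU$ is real and $g_k^o=0$. The variable
$W=\sum_{k<N}\big(d_k\hX^o_{N-1-k}-\log\Phi(h,g_k)\big)$ is non-negative, and
\eqref{Eq:P} says that $\EE e^{W-G}=1$. Hence
$\EE[e^{-G}(e^W-1)]=1-\EE e^{-G}\to0$, so $W\to0$ in probability. By
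\eqref{Eq:occupation}, $\sum_{k<N}|\Gamma(g_k)|\to0$. Now \eqref{Eq:Q} gives
\[
\QQ^\mu[1-e^{-\Theta_n}]\le\sum_{k<N}|\Gamma(g_k)|+|\mu||\Gamma(g_n)|,
\]
which proves the first claim. For the second, take $f_0=f$ and $f_k=0$ for
$k\ge1$. Then $G\to0$, because $X_\tau\to e_o$ in probability in the first case,
and because the laws $p_t(e_o,\cdot)$, $t\le\tau_0$, are tight in the second.
\end{proof}

We turn to the removed mass. For $\lambda>0$ let $g_0^\lambda=-\lambda e_o^*$,
and let $g^\lambda_{k+1}$ be $\psi(h,g_k^\lambda)$ with its $o$-th coordinate
reset to $-\lambda$. By Proposition~\ref{Prop:basic}(iii) and induction,
$g_k^\lambda$ decreases in $k$. Hence so do both components of
$\Gamma(g_k^\lambda)$. Put $b_k^\lambda=|\Gamma(g_k^\lambda)|$. By \eqref{Eq:Q},
\begin{equation}\label{Eq:S}
\QQ^\mu e^{-\lambda S_n}=\Pi_n^\lambda e^{\mu\cdot\Gamma(g_n^\lambda)},\qquad
1-\sum_{k\le n}b_k^\lambda\le\Pi_n^\lambda:=\prod_{k\le n}\Phi(h,g_k^\lambda)\le1.
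\end{equation}
With $b_k'=b_k^\lambda+b_k^{2\lambda}$ it follows that
\begin{equation}\label{Eq:S2}
\QQ^\mu(e^{-\lambda S_n}-1)^2\le C\Big(\sum_{k\le n}b_k'+|\mu|b_n'\Big)
\qquad\text{if }|\mu|b'_n\le1.
\end{equation}

\begin{lem}\label{Lem:b}
If $\lambda$ is fixed and $\tau\to0$, or if $\lambda\to0$, then
$\sum_{k<N}b_k^\lambda\to0$, and $\lambda S_n$ is negligible.
\end{lem}

\begin{proof}
Write $g_k=g_k^\lambda$. Eventually $\psi_o(t,-2\lambda e_o^*)\le-\lambda$ for
$t\le\tau$, by continuity in the first case and by \eqref{Eq:half} in the
second. Induction then gives $\psi(kh,-2\lambda e_o^*)\le g_k\le0$ for $k\le N$.
This has two consequences. First,
$\Pi_{N-1}^\lambda\ge\Phi(\tau,-2\lambda e_o^*)\to1$, so that
$\sum_{k<N}|\Gamma_0(g_k)|\to0$. Second, $\scal{g_k}{\hX_l-e_o}\to0$ in
probability, uniformly in $k,l\le N$. Indeed, the $g_k$ are bounded in the first
case and tend to zero weak$^*$ in the second.

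Since $s_k=\Gamma_1(g_k)$ is monotone, the range $0\le k<N$ splits into at most
two blocks $p\le k<q$ on which $s_k$ has constant sign. For such a block put
\[
V=\scal{g_p}{\hX_{q-p}-e_o}\le\lambda,\qquad
W=\sum_{p\le k<q}s_k\hX^o_{q-1-k}.
\]
Apply \eqref{Eq:P} to $g_p,\dots,g_q$, using
$g_{k+1}-\psi(h,g_k)=-s_ke_o^*$. This gives
$\EE e^{V-W}=\prod_{p\le k<q}\Phi(h,g_k)\to1$. Also $\EE e^V\to1$. As $W$ has
constant sign, $\EE[e^V|e^{-W}-1|]\to0$, and so $W\to0$ in probability. By
\eqref{Eq:occupation}, $\sum_{p\le k<q}|s_k|\to0$. The last claim follows from
\eqref{Eq:S2}.
\end{proof}

Using the lemma for $(2\tau,2N)$, we shrink $\tau_0$ so that
$\sum_{k<2N}b_k^1\le\frac12$ for all $\tau\le\tau_0$ and all large $N$. Only
such $N$ are considered below. The components of $\Gamma(g_k^1)$ are monotone in
$k$, and therefore
\begin{equation}\label{Eq:bk}
b_k^1\le1/L\qquad\text{for }1\le L\le k<N.
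\end{equation}

\begin{lem}\label{Lem:renewal}
Let $n<N$, and let $\zeta_0,\dots,\zeta_n\in\CC$ satisfy $|\zeta_k|\le M$ and
$|\zeta_{k+1}-\zeta_k|\le d_k$. Put $W_n=\sum_{l=1}^n|\zeta_{n-l}-\zeta_n|Y_l$,
so that
\[
\Big|\sum_{l=0}^n\zeta_{n-l}Y_l\Big|\le M|S_n|+W_n.
\]
\begin{enumerate}[(i)]
\item For $1\le L\le N$,
\[
\QQ^\mu[e^{-S_n}W_n]\le e^{|\mu|b_n^1}\Big(4M\sum_{k<N}b_k^1
+|\mu|\Big[2Mb_n^1+\frac{2M}L+\sum_{k<L\wedge n}b_k^1d_{n-1-k}\Big]\Big).
\]
\item If $\Re\zeta_k\le0$ for all $k$ and $M\ge1$, then
\[
\QQ^\mu\Big|\exp\sum_{l=0}^n\zeta_{n-l}Y_l\Big|^2
\le\exp\Big(|\mu|\Big[b_n^{2M}+\sum_{k<n}b_k^{2M}d_{n-1-k}\Big]\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m_l=\max_{l'\le l}|\zeta_{n-l'}-\zeta_n|$ and $\theta_k=m_{k+1}-m_k$.
Then $0\le\theta_k\le d_{n-1-k}$, $\sum_{k<n}\theta_k\le2M$, and
$W_n\le\sum_{k<n}\theta_k(S_n-S_k)$. Jensen's inequality and \eqref{Eq:S} give
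\[
\frac{\QQ^\mu[e^{-S_n}(S_n-S_k)]}{\QQ^\mu e^{-S_n}}
\le\log\frac{\QQ^\mu e^{-S_k}}{\QQ^\mu e^{-S_n}}
\le2\sum_{l<N}b_l^1+|\mu|(b_k^1+b_n^1).
\]
Multiply by $\theta_k$ and sum, using \eqref{Eq:bk} for $k\ge L$.

(ii) Now let $m_l=\min_{l'\le l}|\Re\zeta_{n-l'}|$ for $l\le n$, $m_{n+1}=0$,
and $\theta_k=m_k-m_{k+1}$. Then $\sum_{k\le n}\theta_k\le M$, and
$0\le\theta_k\le d_{n-1-k}$ for $k<n$. Since $m_0=-\Re\zeta_n$ and $Y_l\ge0$ for
$l\ge1$,
\[
\Re\sum_{l\le n}\zeta_{n-l}Y_l\le-\sum_{l\le n}m_lY_l=-\sum_{k\le n}\theta_kS_k.
\]
By H\"older's inequality the expectation is at most
$\prod_k(\QQ^\mu e^{-2MS_k})^{\theta_k/M}$. Now apply \eqref{Eq:S}.
\end{proof}

\begin{lem}\label{Lem:Y}
Let $\zeta_{k,r}\in\CC$, $0\le k<N$, satisfy $|\zeta_{k,r}|\le M$ and
$|\zeta_{k+1,r}-\zeta_{k,r}|\le d_k$. If $M\to0$ and $\sum_kd_k$ stays bounded,
then $\sum_{l=0}^n\zeta_{n-l,r}Y_l$ is negligible.
\end{lem}

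\begin{proof}
By Lemma~\ref{Lem:b}, $MS_n$ is negligible. It remains to treat the
corresponding variables $W_{n,r}$. Choose $L\to\infty$ with $L/N\to0$ and
$MN/L\to0$. Lemma~\ref{Lem:b}, applied to the parameters $(Lh,L)$, gives
$\sum_{k<L}b_k^1\to0$. Hence the sum $\Sigma$ over $n<N$ of the square brackets
on the right side of Lemma~\ref{Lem:renewal}(i) tends to zero. Choose
$K\to\infty$ with $e^{2K}(M+\Sigma)\to0$. The rates $b_n^1/K$ have vanishing
sum, so we may restrict to $|\mu|b_n^1\le K$. Then Lemma~\ref{Lem:renewal}(i)
shows that $e^{K-S_n}W_{n,r}$ is negligible. By Lemma~\ref{Lem:b}, so is
$S_n/K$. Finally, $W_{n,r}\le e^{K-S_n}W_{n,r}$ on $\{S_n\le K\}$.
\end{proof}

\section{The linear component is negligible}\label{Sec:linear}

\citet{KST11} remove the linear drift by a moving frame, which requires
integrating the paths of $X$. We have no path regularity at our disposal, and we
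prove the following estimate instead.

\begin{prop}\label{Prop:J}
Let $y\in\dom B$. Suppose that $\norm y_B$ stays bounded and $\tau\to0$, or that
$\norm y_B\to0$. Then the functionals $\scal{T^*_{\tau+rh}y}{Z_n^J}$,
$0\le r\le N$, are negligible.
\end{prop}

The idea is to average orbits of the semi-flow over time, as in \citet{MZ}, and
to show that the average is almost an orbit. Let $v\in H^*$, and suppose that
$v$ stays bounded and $\tau\to0$, or that $\norm v\to0$.
Proposition~\ref{Prop:basic} gives the following, uniformly in $t\le5\tau$ and
$\lambda\in[0,1]$. Eventually $\psi(t,i\lambda v)$ is defined and bounded,
$\phi(t,i\lambda v)\to0$, and $\psi_I(t,i\lambda v)\to0$ weak$^*$. Moreover
\[
U=\sup_{t\le5\tau,\ \lambda\in[0,1]}
|\phi(t,i\lambda v)+\scal{\psi(t,i\lambda v)}{X_\tau}|\to0
\quad\text{in $\PP$-probability}.
\]
This uses $X_\tau\to e_o$ in the first case and tightness in the second.

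Put $w_m=\psi(mh,iv)$ and $\cM=\{N,\dots,4N-1\}$. Give $\CC^\cM$ the norm
$\norm z^2=\frac1N\sum_m|z_m|^2$. For $m\in\cM$ let
\[
\Delta_m(x,\xi)=\scal{w_m}{\xi}-\scal{w_{m+1}}{x}-\phi(h,w_m).
\]
Under $\PP^x$ we write $\Delta=\Delta(x,X_h)$, so that $\EE^xe^{\Delta_m}=1$.
Define
\[
q(x)=\EE^x[1\wedge\norm\Delta^2],\qquad
\cE_m(x)=\log\EE^x|e^{\Delta_m}|^2,\qquad\cE=\frac1N\sum_{m\in\cM}\cE_m.
\]
By \eqref{Eq:affine}, each $\cE_m$ is a non-negative continuous affine function
on $D$.

\begin{lem}\label{Lem:energy}
$\sum_{l<N}(q+\cE)(\hX_l)\to0$ in $\PP$-probability.
\end{lem}

\begin{proof}
For $0\le p<4N$, $\lambda\in[0,1]$ and $l\le N$ let
\[
L_l^{p,\lambda}=\phi(t,i\lambda v)+\scal{\psi(t,i\lambda v)}{\hX_l},
\qquad t=(p+N-l)h.
\]
Then $\exp L_l^{p,\lambda}$ is a martingale in $l$, and
$|\exp L_l^{p,\lambda}-1|\le\EE[2\wedge U\mid\hX_0,\dots,\hX_l]$. By Doob's
inequality the supremum of the left side over $p,\lambda,l$ tends to zero in
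probability. Now $L_l^{p,\lambda}$ is continuous in $\lambda$ and vanishes for
$\lambda=0$. So the event $A=\{\max_{p,l}|L_l^{p,1}|\le\frac12\}$ has
probability tending to one.

The martingale differences $D_l^p=\exp L_{l+1}^{p,1}-\exp L_l^{p,1}$ satisfy
\[
\frac1N\sum_{p,l}\EE|D_l^p|^2\le4\,\EE(2\wedge U)^2\to0.
\]
For $m\in\cM$, $l<N$ and $p=m-N+l+1$ we have
$\Delta_m(\hX_l,\hX_{l+1})=L_{l+1}^{p,1}-L_l^{p,1}$. On $A$, therefore,
\[
|\Delta_m(\hX_l,\hX_{l+1})|\le C|D_l^p|,\qquad
\cE_m(\hX_l)\le e^{\cE_m(\hX_l)}-1\le C\,\EE\big[|D_l^p|^2\bigm|\hX_l\big].
\]
Hence $\sum_l\cE(\hX_l)$ and $\sum_l1\wedge\norm{\Delta(\hX_l,\hX_{l+1})}^2$
tend to zero in probability. The second sum has compensator $\sum_lq(\hX_l)$.
Stop it when it first exceeds one, which happens with vanishing probability. The
stopped sum is at most two, so it tends to zero in $L^1$, and so does its
compensator.
\end{proof}

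The next lemma replaces $q$ by an affine function, to which
Lemma~\ref{Lem:transfer} applies.

\begin{lem}\label{Lem:average}
There are $\rho_*\ge0$ and $\rho\in E^*_+$ with $N\rho_*\to0$ and
$\sum_{l<N}\scal{\rho}{\hX_l}\to0$ in $\PP$-probability, such that eventually,
for all $x\in D$ and $\kappa\in[-1,1]^\cM$,
\[
\Big|\EE^x\exp\Big(\frac iN\sum_{m\in\cM}\kappa_m\Im\Delta_m\Big)-1\Big|
\le C(\rho_*+\scal{\rho}{x}).
\]
\end{lem}

\begin{proof}
\emph{Step 1: the choice of $\rho$.} Regard $\CC^\cM$ as a real Euclidean space,
with inner product $(\cdot,\cdot)$ and standard Gaussian measure $\nu$. By
\eqref{Eq:affine},
\[
\chi_x(g):=|\EE^xe^{i(g,\Delta)}|^2=\chi_0(g)e^{-\scal{\theta(g)}{x}}
\qquad\text{with }\theta(g)\in E^*_+,
\]
where we put $\theta(g)=0$ if $\chi_0(g)=0$. If $\Delta'$ is an independent copy
of $\Delta$, then
\[
s(x):=\int(1-\chi_x)\,d\nu=\EE^x\big[1-e^{-\norm{\Delta-\Delta'}^2/2}\big],
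\qquad s(0)\le s(x)\le2q(x).
\]
For each $z$, the Gaussian variable $(g,z)$ has distance at least
$c(1\wedge\norm z)$ from $2\pi\mathbb Z$ with probability at least $\frac34$.
Thus $\int_A(1-\cos(g,z))\,\nu(dg)\ge c(1\wedge\norm z^2)$ whenever
$\nu(A)\ge\frac12$. Taking $z=\Delta-\Delta'$ and expectations, we get
$s(x)\le C\sup_A(1-\chi_x)$ for such $A$.

Choose $\bar\theta_j$ with $\nu(\theta_j\le\bar\theta_j)\ge\frac34$ and
$\nu(\theta_j\ge\bar\theta_j)\ge\frac14$. The set
$A=\{\theta_j\le\bar\theta_j,\ 1-\chi_0\le4s(0)\}$ yields
$s(te_j)\le C(s(0)+t\bar\theta_j)$ for all $t\ge0$. Conversely, let
$s(x)\le\frac1{16}$. The set $\{1-\chi_x\le8s(x)\}$ has measure at least
$\frac78$, and $\scal{\theta}{x}\le16s(x)$ on it. Integrating over this set
gives
\begin{equation}\label{Eq:super}
\sum_j\bar\theta_jx_j\le128\,s(x).
\end{equation}

Let $\rho_*=s(0)+\cE(0)$, and let $\rho$ be the sum of $\bar\theta$ and the
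linear part of $\cE$. Since $\rho_*\le2q+\cE$ on $D$, Lemma~\ref{Lem:energy}
gives $N\rho_*\to0$. So eventually $s(0)<\frac1{16}$. Then \eqref{Eq:super}
applies to a small multiple of any $x$, whence $\rho\in E^*_+$. By
\eqref{Eq:super} and Lemma~\ref{Lem:energy}, $\sum_l\scal{\rho}{\hX_l}\to0$ in
probability. We have also shown that
\begin{equation}\label{Eq:ray}
(s+\cE)(te_j)\le C(\rho_*+t\rho_j).
\end{equation}

\emph{Step 2: centering.} Fix $j$, and consider $x=te_j$ with
$t\rho_j\le c_0/N$, where $c_0$ is a small absolute constant. We claim that
eventually $q(x)\le C(s+\cE)(x)$. By Fubini's theorem there is $z\in\CC^\cM$
with $\EE^x[1\wedge\norm{\Delta-z}^2]\le3s(x)$. By \eqref{Eq:ray}, eventually
$N(s+\cE)(x)\le Cc_0$. Therefore, for each $m$,
\[
\EE^x[1\wedge|\Delta_m-z_m|^2]\le Cc_0,\qquad
\EE^x|e^{\Delta_m}-1|^2\le2\cE_m(x)\le Cc_0.
\]
For small $c_0$ there is thus an integer $k$ with $|z_m-2\pi ik|\le\frac12$ and
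$\PP^x(|\Delta_m-2\pi ik|<1)>\frac12$. The last inequality determines $k$. It is
an open condition in $t$, because the law of $\Delta_m$ is weakly continuous in
$t$ by \eqref{Eq:affine}. Hence $k$ does not depend on $t$. For $t=0$ we
eventually have $k=0$ for all $m$, since $h\to0$ and the $w_m$ are bounded. So
$|z_m|\le\frac12$, and this implies the pointwise bound
\[
|z_m|^2\le C\big(|e^{\Delta_m}-1|^2+1\wedge|\Delta_m-z_m|^2\big).
\]
Average over $m$ and take expectations. We obtain $\norm z^2\le C(s+\cE)(x)$,
and the claim follows.

\emph{Step 3: conclusion.} Let $\vartheta=\frac1N\sum_m\kappa_m\Im\Delta_m$.
Then
\[
\Big|e^{i\vartheta}-1-\frac iN\sum_m\kappa_m\Im(e^{\Delta_m}-1)\Big|
\le C\Big(1\wedge\norm\Delta^2+\frac1N\sum_m|e^{\Delta_m}-1|^2\Big).
\]
This is clear if $\norm\Delta>1$. Otherwise it follows from
$|e^\zeta-1-\zeta|\le C(|\zeta|^2+|e^\zeta-1|^2)$. The sum on the left has mean
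zero. By Step 2 and \eqref{Eq:ray},
\[
|\EE^{te_j}e^{i\vartheta}-1|\le C(\rho_*+t\rho_j)\qquad\text{for }t\rho_j\le c_0/N.
\]
By \eqref{Eq:affine} we can write $\EE^xe^{i\vartheta}=Ae^{\scal{d}{x}}$ with
$|A|\le1$, $|A-1|\le C\rho_*$ and $d\in\cU$. Proposition~\ref{Prop:linear} gives
$d_J=0$. Now $|e^{td_j}-1|\le C/N$ on the whole interval $t\rho_j\le c_0/N$, and
this forces $|d_j|\le C\rho_j$. Finally,
$|Ae^{\scal{d}{x}}-1|\le|A-1|+|\scal{d}{x}|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:J}]
Let $\kappa$ run through the sequences $\mathbb Z\to[-1,1]$ with support in
$[N,3N]$ and total variation at most two. Put
$a_k=\frac1N\sum_m\kappa_m\Im w_{m+k}$. Uniformly in $\kappa$ and $k<N$, we have
$a_k^o\to0$, and summation by parts gives
\begin{equation}\label{Eq:parts}
|a_{k+1}^o-a_k^o|+\Big|\frac1N\sum_m\kappa_m\phi(h,w_{m+k})\Big|=o(1/N).
\end{equation}
Apply Lemma~\ref{Lem:average} to the shifts of $\lambda\kappa$, where
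$0\le\lambda\le1$. We obtain
\begin{equation}\label{Eq:almost}
\big|\EE^xe^{i\lambda(\scal{a_k}{X_h}-\scal{a_{k+1}}{x})}-1\big|
\le\omega(x):=o(1/N)+C\scal{\rho}{x}.
\end{equation}
Consider the telescoping sum
\[
\Theta_{n,\kappa}=\sum_{l=0}^na_{n-l}^oY_l+\scal{a_0}{Z_n}=\sum_{l=0}^nV_l,
\]
where $V_0=\scal{a_n}{\xi_0-\mu_1e_o}$ and
$V_l=\scal{a_{n-l}}{\xi_l}-\scal{a_{n-l+1}}{Z_{l-1}}$ for $l\ge1$. By
\eqref{Eq:occupation} we have $N\rho_o\to0$. Hence
\[
|\QQ^\mu e^{i\lambda V_0}-1|
\le\mu_0\omega(0)+\omega(\mu_1e_o)+\mu_1|a_{n+1}^o-a_n^o|\le(1+|\mu|)\,o(1/N).
\]
Next, $R_n=\sum_{l<n}\omega(Z_l)$ is negligible. This follows from
Lemma~\ref{Lem:transfer} with $f_0=0$ and $f_k=\rho$ for $k\ge1$. Given
$\delta>0$, replace $V_l$ by $V_l1_{\{R_l\le\delta\}}$ and note that $R_l$ is
known at time $l-1$. Conditioning step by step and using \eqref{Eq:almost}, we
get
\[
|\QQ^\mu e^{i\lambda(V_1+\dots+V_n)}-1|\le\delta+2\QQ^\mu(R_n>\delta).
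\]
Since $1\wedge V^2\le C\int_0^1(1-\cos\lambda V)\,d\lambda$ for real $V$, these
two estimates show that $\Theta_{n,\kappa}$ is negligible.

The sum $\sum_la_{n-l}^oY_l$ is negligible by \eqref{Eq:parts} and
Lemma~\ref{Lem:Y}. The term $\scal{a_0^I}{Z_n^I}$ is negligible by
Lemma~\ref{Lem:transfer}, because
$|a_0^I|\le\frac1N\sum_{m\in\cM}|w_m^I|\to0$ weak$^*$. Therefore
\[
\scal{a_0^J}{Z_n^J}=\frac1N\sum_m\kappa_m\scal{T^*_{mh}v}{Z_n^J}
\]
is negligible, as a family indexed by $\kappa$. We use this for $v=y$ and for
$v=y':=N(T_h^*y-y)$, whose norm is $O(\tau\norm{By})$. The proposition follows
on applying $T^*_{\tau+rh}$ to the identity
\[
y=\frac1N\sum_{m=1}^NT^*_{mh}y
-\frac1N\sum_{m=0}^{N-1}\Big(1-\frac mN\Big)T^*_{mh}y'.\qedhere
\]
\end{proof}

\section{All affine processes on $\ell^1_+\times H$ are regular at positive
times}\label{Sec:main}

A set of complex sequences is \emph{order bounded} if their moduli are dominated
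by a single element of $E^*$. For $E=\ell^1(I)$ this just means norm bounded.

\begin{thm}\label{Thm:main}
Let $X$ be a stochastically continuous affine process on $E_+\times H$.
\begin{enumerate}[(a)]
\item If $E=\ell^1(I)$, then $X$ is regular at positive times.
\item For any $E$ and all $u\in\cU_B$, the functions $\phi(\cdot,u)$ and
$\psi_j(\cdot,u)$, $j\in I$, are locally absolutely continuous on
$(0,\sigma(u))$.
\item They are continuously differentiable on every open subinterval on which
$\psi_I(\cdot,u)$ is locally order bounded. If $u_J=0$ and $u_I$ has finite
support, this is so on all of $(0,\sigma(u))$.
\end{enumerate}
\end{thm}

We deduce the theorem from a stability property of
$\Psi(t,u)=(\phi(t,u),\psi_o(t,u))$.

\begin{prop}\label{Prop:stable}
Let $u_k\to u$ in $\cU_B$, and let $K\subset(0,\sigma(u))$ be a compact
interval. Then the total variation of $\Psi(\cdot,u_k)-\Psi(\cdot,u)$ on $K$
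tends to zero. If the $\psi_I(t,u_k)$, for large $k$ and $t$ in a neighborhood
of $K$, form an order bounded set, then its Lipschitz constant on $K$ tends to
zero as well.
\end{prop}

\begin{proof}
It suffices to treat a neighborhood of a given point $t_0\in K$. Let
$\cR=\{0\}$ for the first claim and $\cR=\{0,\dots,N\}$ for the second. Put
$u_\infty=u$. After discarding finitely many $k$, there is $M\ge1$ such that
$\psi(t,u_k)$ is defined and has norm at most $M$ for all $k\le\infty$ and all
$t$ near $t_0$. For small $\tau$ put $t_1=t_0-\frac34\tau$ and
\[
w_n=\psi(t_1+nh,u_k),\qquad
\Xi_{n,r}=\sum_{l=0}^nw^o_{r+n-l}Y_l+\scal{w_r}{Z_n}\qquad(r\in\cR).
\]
We suppress the dependence on $k$. By \eqref{Eq:Q},
\begin{equation}\label{Eq:Xi}
\QQ^\mu e^{\Xi_{n,r}}=e^{\mu\cdot\Gamma(w_{r+n})}\,\QQ^0e^{\Xi_{n,r}}.
\end{equation}
We shall use the elementary inequality
\begin{equation}\label{Eq:exp}
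|e^z-e^{z'}|\le(|e^z|+|e^{z'}|)(1\wedge|z-z'|).
\end{equation}

\emph{Step 1: the renewal inequality.} Let $\tau\to0$ and $N\to\infty$, with $k$
arbitrary. The sequence $\max_{r\in\cR}|w_r^I|$ stays bounded in $E^*$. Also
$w_r^J=iT^*_{\tau+rh}y$, where $y=T^*_{t_1-\tau}\Im u_k^J$ stays bounded in
$\dom B$. By Lemma~\ref{Lem:transfer} and Proposition~\ref{Prop:J},
$\scal{w_r}{Z_n}$ is negligible. By Lemma~\ref{Lem:b}, the sum of
$b_n=b_n^1+b_n^2+b_n^{2M}$ over $n<N$ tends to zero.

Let $\eps_0\in(0,1)$ be a number depending only on $M$, to be chosen below. By
the above we can fix $\tau$ so that the following holds for all large $N$,
uniformly in $k$: we have $\sum_{n<N}b_n\le\eps_0/4$, and $\scal{w_r}{Z_n}$
satisfies the condition of Definition~\ref{Def:negligible} with $\eps=\eps_0$
and some $\delta_n$. Put
\[
A_n=\max_{r\in\cR}|\Gamma(w_{r+n})|,\qquad
\beta_n=\frac1N+\delta_n+b_n+\sum_{l<n}b_lA_{n-1-l}.
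\]
Let $|\mu|\beta_n\le\eps_0$. Apply Lemma~\ref{Lem:renewal} with
$\zeta_l=w^o_{r+l}$, $d_l=A_l$ and $L=N$, and \eqref{Eq:S2} with $\lambda=1$.
Since $\Re\scal{w_r}{Z_n}\le0$, we obtain
\begin{equation}\label{Eq:L2}
\QQ^\mu|e^{\Xi_{n,r}}|^2\le e,\qquad
\QQ^\mu(e^{-S_n}-1)^2+\QQ^\mu[e^{-S_n}W_n]\le CM\eps_0.
\end{equation}
Moreover $|\Xi_{n,r}|\le M|S_n|+W_n+|\scal{w_r}{Z_n}|$. So
$\QQ^\mu[1\wedge|\Xi_{n,r}|^2]$ is bounded by a function of $M$ and $\eps_0$
which tends to zero with $\eps_0$. By \eqref{Eq:exp} and the Cauchy--Schwarz
inequality, we can choose $\eps_0$ such that
$|\QQ^\mu e^{\Xi_{n,r}}-1|\le\frac14$ for all these $\mu$. They form a connected
set containing zero. Hence \eqref{Eq:Xi} gives, with principal logarithms,
\begin{equation}\label{Eq:log}
\mu\cdot\Gamma(w_{r+n})=\log\QQ^\mu e^{\Xi_{n,r}}-\log\QQ^0e^{\Xi_{n,r}}.
\end{equation}
The right side has modulus less than one. Taking $\mu$ on the two coordinate
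axes, we find $A_n\le2\beta_n/\eps_0$. Therefore
$\sum_n\beta_n\le3+\frac{\eps_0}4\sum_nA_n\le3+\frac12\sum_n\beta_n$, and so
\begin{equation}\label{Eq:BV}
\sum_{n<N}\beta_n\le6,\qquad\sum_{n<N}A_n\le12/\eps_0.
\end{equation}

\emph{Step 2: differences.} Keep $\tau$ fixed and let $k,N\to\infty$. Mark the
quantities belonging to $u$ with a prime. We claim that $\Xi_{n,r}-\Xi'_{n,r}$
is negligible. For the sum over $l$ this follows from Lemma~\ref{Lem:Y} and
\eqref{Eq:BV}. For the component in $E$ it follows from
Lemma~\ref{Lem:transfer}, because $\max_{r\in\cR}|(w_r-w_r')^I|$ is bounded in
$E^*$ and tends to zero coordinatewise. For the component in $H$ it follows from
Proposition~\ref{Prop:J}.

Given $\eps\in(0,1)$, let $\tilde\delta_n$ be the corresponding numbers from
Definition~\ref{Def:negligible}. Put
$\tilde\beta_n=\beta_n+\beta_n'+\tilde\delta_n$. If
$|\mu|\tilde\beta_n\le\eps_0$, then \eqref{Eq:exp} and \eqref{Eq:L2} give
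$\QQ^\mu|e^{\Xi_{n,r}}-e^{\Xi'_{n,r}}|\le C\sqrt\eps$. By \eqref{Eq:log},
$|\Gamma(w_{r+n})-\Gamma(w'_{r+n})|\le C\sqrt\eps\,\tilde\beta_n/\eps_0$. Since
$\sum_n\tilde\beta_n\le13$, we conclude that
\begin{equation}\label{Eq:difference}
\Sigma_{k,N}:=\sum_{n<N}\max_{r\in\cR}|\Gamma(w_{r+n})-\Gamma(w'_{r+n})|\to0
\qquad\text{as }k,N\to\infty.
\end{equation}

The increment of $\Psi(\cdot,u_k)$ over $[t_1+nh,t_1+(n+1)h]$ is
$(\log(1+\Gamma_0(w_n)),\Gamma_1(w_n))$, and $\Gamma_0(w_n)\to0$ uniformly as
$N\to\infty$. So the variation of the continuous function
$\Psi(\cdot,u_k)-\Psi(\cdot,u)$ on $[t_1,t_1+\tau]$ is at most
$C\limsup_N\Sigma_{k,N}$. This proves the first claim.

Now let $\cR=\{0,\dots,N\}$. Every integer $p\in[N/2,N]$ has the form $r+n$ for
each $n\le N/2$. Hence $|\Gamma(w_p)-\Gamma(w_p')|\le2\Sigma_{k,N}/N$. The
Lipschitz constant on $[t_0-\tau/4,t_0+\tau/4]$ is thus at most
$C\tau^{-1}\limsup_N\Sigma_{k,N}$, which proves the second claim.
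\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Recall that $o\in I$ was arbitrary. As $s\downarrow0$ we have $\psi(s,u)\to u$
in $\cU_B$. By \eqref{Eq:flow}, $\Psi(\cdot,\psi(s,u))$ differs from
$\Psi(\cdot+s,u)$ by a constant. So Proposition~\ref{Prop:stable} shows that
$\Psi(\cdot+s,u)\to\Psi(\cdot,u)$ locally in total variation. Under the
hypothesis of (c) the convergence also holds locally in the Lipschitz seminorm.
The $C^1$ functions $\frac1\delta\int_0^\delta\Psi(\cdot+s,u)\,ds$ then converge
to $\Psi(\cdot,u)$ in the same sense. The limit is absolutely continuous in the
first case, which is the criterion of \citet{Ple}. It is $C^1$ in the second.
This proves (b) and the first part of (c).

If $E=\ell^1(I)$, order boundedness is automatic. If moreover $u_k\to u$ in
$\cU_B$, then $\partial_t\Psi(\cdot,u_k)\to\partial_t\Psi(\cdot,u)$ locally
uniformly, by Proposition~\ref{Prop:stable}. This proves (a).

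Finally, let $u_J=0$, let $u_I$ have finite support $I_0$, and let
$t_*<\sigma(u)$. For $f\in E^*_+$ put $V_tf=-\psi_I(t,-f)$. The maps $V_t$ form
a semigroup, are increasing and concave, and fix zero. If $w\in\cU$ and $w_J=0$,
then $|1-e^{\scal{w}{\xi}}|\le3(1-e^{-\scal{|w|}{\xi}})$ on $D$. Hence
\[
|1-\Phi(s,w)e^{a\psi_j(s,w)}|\le3\big(1-\Phi(s,-|w|)+a(V_s|w|)_j\big),\qquad a\ge0.
\]
For small $s$, uniformly for $w$ in the orbit of $u$ on $[0,t_*]$, the right
side is at most $\frac14$ whenever $a(V_s|w|)_j\le\frac1{24}$. This gives
$|\psi_I(s,w)|\le24V_s|w|$. By iteration there is $a_1$ with
$|\psi_I(t,u)|\le a_1V_t1_{I_0}$ for $t\le t_*$. Iterating \eqref{Eq:half} for
each type in $I_0$, we also find $a_2\in(0,1]$ with $V_s1_{I_0}\ge a_21_{I_0}$
for $s\le t_*$. Thus $a_2V_t1_{I_0}\le V_t(a_21_{I_0})\le V_{t_*}1_{I_0}$, and
the orbit is order bounded on $[0,t_*]$.
\end{proof}

Write $F(u)=\partial_t\phi(0,u)$ and $R_j(u)=\partial_t\psi_j(0,u)$ when these
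right derivatives exist. For $E=\ell^1(I)$ and $u\in\cU_B$, the theorem and
\eqref{Eq:flow} give the generalized Riccati equations
\[
\partial_t\phi=F(\psi),\qquad\partial_t\psi_j=R_j(\psi),\qquad
\partial_t\psi_J=B\psi_J\qquad\text{on }(0,\sigma(u)).
\]
We now pass to time zero. For $\dim H<\infty$ the next statement is the
conservative case of \citet[Theorem~5.1]{KST11}.

\begin{cor}\label{Cor:zero}
If $I$ is finite and $(T_t)$ extends to a group, then $X$ is regular.
\end{cor}

\begin{proof}
We may take $E=\ell^1(I)$. Let $\cU_B^\circ$ consist of those $u\in\cU_B$ with
$\Re u_j<0$ for all $j\in I$, and let $u_k\to u$ in $\cU_B^\circ$. Fix a small
closed ball around $u_I$ in $\CC^I$. For small $s>0$ the maps
$\zeta\mapsto\psi_I(s,(\zeta,T^*_{-s}u_k^J))$ are close to the identity on this
ball, uniformly in $k$. By Brouwer's theorem, $u_k=\psi(s,\tilde u_k)$ for large
$k$, with $\tilde u_k^I$ in the ball. So $F(u_k)$ and $R(u_k)$ exist and equal
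the derivatives at $(s,\tilde u_k)$. The sequence $(\tilde u_k)$ is relatively
compact in $\cU_B$, and $\psi(s,\cdot)$ maps its limit points to $u$. By
Theorem~\ref{Thm:main}(a), $F$ and $R$ are continuous on $\cU_B^\circ$.

Let $x=0$ or $x=e_j$. On $\cU_B^\circ$ we have
\[
G(u):=F(u)+\scal{R(u)}{x}
=\lim_{t\downarrow0}\tfrac1t\,\EE^x\big[e^{\scal{u}{X_t-x}}-1\big].
\]
Put $\one=\sum_je_j^*$. For $u\in\cU_B$ and $0<a<b\le1$ let
\[
G_{a,b}(u)=G(u-a\one)-G(u-b\one)-(b-a)\big(G(u-\one)-G(u-2\cdot\one)\big).
\]
By convexity, $e^{-a\ell}-e^{-b\ell}-(b-a)(e^{-\ell}-e^{-2\ell})\ge0$ for all
real $\ell$. Taking $\ell=\scal{\one}{X_t-x}$, we get
$|G_{a,b}(u)|\le e^{|\scal{u}{x}|}G_{a,b}(0)$. The function $a\mapsto G(-a\one)$
is convex and at most $aG(-\one)$ on $(0,1]$, so it has a finite limit at zero.
Hence $G_{a,b}(0)\to0$ as $a,b\to0$. It follows that $G(u-a\one)$ converges as
$a\to0$, uniformly on compact subsets of $\cU_B$. Thus $F$ and $R$ extend
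continuously to $\cU_B$.

By \eqref{Eq:half} and Proposition~\ref{Prop:basic}(iii), the semi-flow
preserves $\cU_B^\circ$. On this set, therefore,
\[
\Psi(t,u)=\Psi(0,u)+\int_0^t(F,R_o)(\psi(s,u))\,ds.
\]
By continuity the identity extends to $\cU_B$, and regularity follows.
\end{proof}

\begin{rem}\label{Rem:time}
Neither hypothesis of Corollary~\ref{Cor:zero} can be dropped. For infinite $I$,
take $X_t=xP(t)$ with a chain that has an instantaneous state. For
$I=\emptyset$ we use an entrance path, as in \citet{DLSS}. Let $T_t$ be the
nilpotent left shift on $H=L^2(0,1)$, and let
$\eta_s(a)=(a+s)^{-2}1_{\{a+s<1\}}$. Put $X_t=T_tx+\sum_{s<t}\eta_{t-s}$, where
$s$ runs through the points of a standard Poisson process. The function $y(a)=a$
lies in $\dom B$, and $\scal{y}{\eta_s}=s-1-\log s$ for $s<1$. Hence
\[
\frac{\phi(t,iy)}t=\frac1t\int_0^t\big(e^{i\scal{y}{\eta_s}}-1\big)\,ds
=\frac{e^{-i}t^{-i}}{1-i}-1+o(1),
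\]
which has no limit as $t\downarrow0$.

The condition $u\in\cU_B$ is needed even at positive times.
\citet[Example~2.1]{DLSS} give a process $X_t=T_tx+f-T_tf$ for which
$\phi(\cdot,if)$ is nowhere differentiable.
\end{rem}

\begin{rem}\label{Rem:cone}
Theorem~\ref{Thm:main}(a) fails for $E=\ell^p$, $1<p<\infty$, even when
$H=\{0\}$. Let $I=\NN\times\NN_0$ and $r_k=2^k$, and let $\pi_a$ be the Poisson
distribution with mean $a$. Let $P_t$ act on the $k$-th row by convolution with
$\pi_{r_kt}$. Define $b_t$ to have $k$-th row $c_k\int_0^t\pi_{r_ks}\,ds$, where
$c_k^p=r_k^{3(p-1)/4}$. The entries of this row are at most $c_k/r_k$ and sum to
$c_kt$. Hence $\norm{b_t}_p^p\le t\sum_kc_k^pr_k^{1-p}<\infty$. So
$X_t=P_tx+b_t$ is a continuous affine process on $\ell^p_+$, with
$\phi(t,u)=\scal{u}{b_t}$.

For fixed $t>0$, $\norm{c_k\pi_{r_kt}}_p^p$ is of order $c_k^pr_k^{(1-p)/2}$,
which tends to infinity. Thus the difference quotients of $b$ at $t$ are
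unbounded in $\ell^p$. By the Banach--Steinhaus theorem there is $y\in E^*$ such
that $\phi(\cdot,iy)$ is differentiable at no rational $t>0$.

The same semigroup on $\ell^1$ shows that the derivative of $\psi_I$ has to be
taken coordinatewise. Indeed, $\norm{\partial_t\pi_{r_kt}}_1$ is of order
$r_k^{1/2}$. For $x=\sum_kr_k^{-1/4}e_{(k,0)}$, the orbit $P_tx$ is therefore
not weakly differentiable at any $t>0$.

Finally, the set of types has to be discrete. On $L^1_+(\RR)$ the affine process
$X_t=x(\cdot-t)+1_{[0,t]}$ has $\phi(t,u)=\int_0^tu(a)\,da$, which is not $C^1$
for general bounded $u$.
\end{rem}

\end{document}
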